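\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{qu}[equation]{Question}

\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\ovl}{\overline}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Pic}{\operatorname{\mathsf{Pic}}}
\newcommand{\ord}{\operatorname{\mathsf{ord}}}
\newcommand{\dv}{\operatorname{\mathsf{div}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Indecomposable torsion forms]{Indecomposable torsion forms over real function fields}
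\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every real function field in $d\geq 2$ variables, over any base field, carries a torsion form of dimension $2^{d-1}$ that is not an orthogonal sum of smaller torsion forms.
Over a real closed base field, this is optimal up to a constant factor.
Over a hereditarily pythagorean base field with infinitely many square classes, two variables suffice to obtain such forms in every even dimension.
As a consequence, the local-global principle for isotropy fails in all large dimensions over every real function field in three variables over $\rr$.

\medskip\noindent
{\sc Classification (MSC 2020):} 11E04, 11E81, 12D15, 12J10, 14C22
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a \emph{real} field, that is, a field that admits an ordering.
All quadratic forms in this article are regular.
A form over $K$ is a \emph{torsion form} if its Witt class has finite additive order.
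By a theorem of Pfister \cite[Chap.~VIII, Theorem~3.2]{Lam05}, this means that all its signatures vanish, so its dimension is even.
We call a nonzero torsion form \emph{indecomposable} if it is not an orthogonal sum of two nonzero torsion forms.
Every torsion form is a sum of indecomposable ones, and we ask how large these pieces can be.

Arason and Pfister \cite{AP77} investigated when every torsion form is \emph{strongly balanced}, that is, a sum of binary torsion forms.
This holds whenever $\I^3K$, the third power of the fundamental ideal, is torsion-free; see \cite[Theorem~3.5]{Bec06}.
That covers extensions of transcendence degree at most $2$ of a real closed field.
Recently, Archita and Becher \cite{AB26} proved it for real extensions of transcendence degree $1$ of a \emph{hereditarily pythagorean} field, that is, of a real field such that sums of squares are squares in each of its finite real extensions.

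In the other direction, Arason and Pfister found a $4$-dimensional indecomposable torsion form over $k(X,Y)$ for certain real fields $k$, among them $\qq$ and $\rr(t_1,t_2)$; see \cite[Theorem~2.7, Example~2.8]{AB26}.
It is pointed out in \cite{AB26} that the known examples all live over rational function fields of this shape.
We are not aware of any earlier example of dimension greater than $4$.
One could therefore hope that torsion forms always break into small pieces.
We show that they do not.

\begin{thm*}
Let $F/K$ be a finitely generated extension of real fields of transcendence degree $d\geq 2$.
\begin{enumerate}[$(a)$]
\item There are indecomposable torsion forms over $F$ in every positive even dimension up to $2^{d-1}$.
\item Assume that $F$ is the function field of a $K$-variety with a smooth $K$-point, and let $v$ be a valuation on $K$ with real residue field and value group $vK$.
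Then such forms exist in every positive even dimension up to $2^{d-1}[vK:2vK]$.
\end{enumerate}
\end{thm*}

This is proved as Theorem~\ref{main}.
It settles the problem of Arason and Pfister for all real function fields in at least three variables, and hence for all real function fields over a real closed field (Corollary~\ref{classification}).
Over a real closed base field, indecomposable torsion forms reach the largest dimension of an anisotropic torsion form, up to a factor of at most $8$ (Corollary~\ref{order}).
We do not determine their exact maximal dimension.

The theorem of Archita and Becher has no counterpart in two variables, whatever bound one allows for the pieces: if $K$ is hereditarily pythagorean with infinitely many square classes, then every positive even dimension occurs over $K(X,Y)$ (Corollary~\ref{herpyth}).
We also answer \cite[Questions~2.9 and~2.10]{AB26}, and we obtain anisotropic forms of arbitrarily large dimension over a fixed function field that are isotropic everywhere locally (Corollary~\ref{LGP}).

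The proof views $F$ as the function field of a curve over a valued field.
The reduction of this curve has many ovals, and the reduction of any divisor meets each oval an even number of times.
We construct a torsion form whose residue forms are binary.
A torsion subform selects some of them, and counting the zeros of its discriminant modulo $4$ gives one condition on this selection for each oval.
Together, the conditions force it to select all or none.

The shape of our forms is modelled on the example in \cite{AP77}.
Their coefficients are chosen by the Noether--Lefschetz theorem, whose use for sums of squares goes back to Colliot-Th\'el\`ene \cite{CT93}.
For background, we refer to \cite{Lam05} on quadratic forms, to \cite{EP05} on valuations and to \cite{BCR98} on real algebraic geometry.

\section{Indecomposable torsion forms}

For a real field $K$, we set
$$\beta(K)=\sup\{\dim(\vf)\mid \vf\text{ indecomposable torsion form over }K\}\,.$$
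Thus $\beta(K)=2$ if and only if all torsion forms over $K$ are strongly balanced.
By \cite[Cor.~2.5]{AB26}, this is equivalent to $w(K)=2$, where $w(K)$ is the supremum of the dimensions of minimal weakly isotropic forms, introduced in \cite{Bec06}.

The \emph{discriminant} of a form $\psi$ of dimension $2m$ is the square class of $(-1)^m\det(\psi)$.
If $\psi$ is torsion, then its discriminant is positive at every ordering, and hence consists of sums of squares.

For a valuation $v$ on $K$, we write $\mc{O}_v$, $\mfm_v$, $vK$, $Kv$ and $K^v$ for its valuation ring, maximal ideal, value group, residue field and henselization.
Residues are denoted by a bar.
We call $v$ \emph{real} if $Kv$ is real.
In that case $K$ is real, nonzero sums of squares have their values in $2vK$, and the residue of a sum of squares of value $0$ is a sum of squares.

Suppose that $Kv$ has characteristic $0$.
Choose elements $a\in K^\times$ whose values represent $vK/2vK$.
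Any form $\vf$ over $K$ is a sum of forms $a\vf_a$, where $\vf_a$ is diagonal with entries in $\mc{O}_v^\times$.
We recall Springer's theorem on the \emph{residue forms} $\ovl{\vf}_a$.
Their Witt classes depend only on the Witt class of $\vf$, and do so additively.
Moreover, $\vf$ is anisotropic over $K^v$ if and only if all $\ovl{\vf}_a$ are anisotropic.

\begin{prop}\label{selection}
Let $v$ be a real valuation on $K$.
Let $a_1,\dots,a_n\in K^\times$ have distinct values modulo $2vK$, and let $b_1,\dots,b_n\in\mc{O}_v^\times$ have residues that are not squares.
Let $\psi$ be a torsion subform of
$$\vf=a_1\la 1,-b_1\ra\perp\ldots\perp a_n\la 1,-b_n\ra\,.$$
Then there exist a set $I\subseteq\{1,\dots,n\}$ with $\dim(\psi)=2|I|$ and a sum of squares $t\in\mc{O}_v^\times$ representing the discriminant of $\psi$ such that $\ovl{t}\cdot\prod_{i\in I}\ovl{b}_i$ is a square.
\end{prop}
\begin{proof}
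Write $\vf\simeq\psi\perp\psi'$ and diagonalize both summands.
As $\vf$ is anisotropic over $K^v$, the residue forms given by this diagonalization are anisotropic.
Hence they are isometric to $\la 1,-\ovl{b}_i\ra$ at $a_i$, and they are zero at all other classes.
So the residue form of $\psi$ at $a_i$ is a subform of $\la 1,-\ovl{b}_i\ra$.
It is a torsion form over the real field $Kv$, so its dimension is $0$ or $2$.
Therefore $\psi$ is a sum of forms $a_i\psi_i$, with $i$ in some set $I$, where $\ovl{\psi}_i\simeq\la 1,-\ovl{b}_i\ra$.
We take $t=\prod_{i\in I}(-\det\psi_i)$.
\end{proof}

\section{Valuations and sums of squares on curves}\label{S:curves}

We now find a restriction on the set $I$ in Proposition~\ref{selection}.

In this section, $v$ is a real valuation on $K$ with residue field $\kappa$, and $F/K$ is a function field in one variable.
We fix a smooth $\mc{O}_v$-algebra $B\subseteq F$ with fraction field $F$, and we assume that $\ovl{B}=B/\mfm_vB$ is a domain whose fraction field $\ovl{F}$ is real.
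The local ring of $B$ at $\mfm_vB$ is a localization of an \'etale algebra over a Gauss valuation ring.
It is therefore the ring of a valuation $v'$ on $F$ extending $v$, with $v'F=vK$ and $Fv'=\ovl{F}$.

Both $B_K=B\otimes_{\mc{O}_v}K$ and $\ovl{B}$ are Dedekind domains.
We refer to their maximal ideals as \emph{points}, using the letter $x$ for $B_K$ and the letter $P$ for $\ovl{B}$.
A point is \emph{real} if its residue field $K(x)$ or $\kappa(P)$ is real.
Divisors are taken with respect to these points.

A \emph{branch of $x$ at $P$} is an extension $\nu$ of $v$ to $K(x)$ such that $B\to K(x)$ has its image in $\mc{O}_\nu$ and the induced map $\ovl{B}\to K(x)\nu$ has kernel $P$.
Its \emph{multiplicity} is
$$m(\nu)=[\nu K(x):vK]\cdot[K(x)\nu:\kappa(P)]\,.$$
Let $m(x,P)$ be the sum of the multiplicities of the branches of $x$ at $P$.
We set $\rho(x)=\sum_P m(x,P)P$ and extend $\rho$ additively to divisors.
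The next statement is a form of Deuring's reduction of divisors \cite{Deu42}.

\begin{prop}\label{reduction}
For $t\in F^\times$ with $v'(t)=0$, we have $\dv(\ovl{t})=\rho(\dv(t))$.
\end{prop}
\begin{proof}
We may assume that $t\in B\smallsetminus\mfm_vB$.
Fix $P$.
Let $\mc{O}^h$ be the valuation ring of $K^v$, and let $N$ be the localization of $(B/tB)\otimes\mc{O}^h$ at $P$.
Since $\ovl{t}$ is not a zero divisor in $\ovl{B}$, the algebra $B/tB$ is flat and quasi-finite over $\mc{O}_v$ along its special fibre \cite[11.3.8]{EGA}.
Hence $N$ is a direct factor of $(B/tB)\otimes\mc{O}^h$ and is finite over $\mc{O}^h$, by \cite[18.5.11]{EGA}.
It is thus free of rank $\ord_P(\ovl{t})\,[\kappa(P):\kappa]$.

The ring $(B_K/tB_K)\otimes_KK^v$ is a product of local artinian rings, indexed by the pairs $(x,\nu)$ where $t(x)=0$ and $\nu$ extends $v$ to $K(x)$.
The factor at $(x,\nu)$ has length $\ord_x(t)$ and residue field $K(x)^\nu$.
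Since $N$ is local and finite over $\mc{O}^h$, this factor belongs to $N\otimes K^v$ if and only if $\nu$ is a branch at $P$.
In that case $[K(x)^\nu:K^v]=m(\nu)[\kappa(P):\kappa]$, as there is no defect in residue characteristic $0$.
Comparing dimensions, we obtain $\ord_P(\ovl{t})=\sum_x\ord_x(t)\,m(x,P)$.
\end{proof}

By a \emph{parity map} we mean a homomorphism $\Phi$ from the divisor group of $\ovl{B}$ to an $\ff_2$-vector space that vanishes on all nonreal points and on all divisors $\rho(x)$.
Fix such a map.
By Proposition~\ref{reduction}, it vanishes on principal divisors.
A nonzero sum of squares $g\in\ovl{F}$ has even order at each real point, so we may define
$$\lambda(g)=\sum_{P\text{ real}}\tfrac12\ord_P(g)\,\Phi(P)\,.$$
The map $\lambda$ takes products to sums.
It vanishes on squares, because $\lambda(g^2)=\Phi(\dv(g))=0$ for all $g\in\ovl{F}^\times$.

We call a branch $\nu$ of $x$ at $P$ \emph{critical} if $x$ is nonreal, $\Phi(P)\neq0$, and $m(\nu)$ is not divisible by $4$.

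\begin{prop}\label{critical}
Let $\nu$ be a critical branch of $x$ at $P$.
Then $[\nu K(x):vK]$ is odd.
Moreover, a sum of squares in $\kappa(P)$ that is not a square in $\kappa(P)$ is not a square in $K(x)\nu$.
\end{prop}
\begin{proof}
The field $\kappa(P)$ is real, as $\Phi(P)\neq 0$.
The field $K(x)\nu$ is nonreal, as $K(x)$ is nonreal.
Extensions of odd degree of real fields are real, so $[K(x)\nu:\kappa(P)]$ is even.
Since $4\nmid m(\nu)$, this degree is twice an odd number, and $[\nu K(x):vK]$ is odd.
Let $c\in\kappa(P)$ be a sum of squares and not a square.
Then $\kappa(P)(\sqrt{c})$ is real.
If it were contained in $K(x)\nu$, then $K(x)\nu$ would have odd degree over it, and hence would be real.
\end{proof}

\begin{thm}\label{criterion}
Let $a_1,\dots,a_n\in K^\times$ have distinct values modulo $2vK$.
Let $b_1,\dots,b_n\in B$ be such that each $\ovl{b}_i$ is a sum of squares but not a square in $\ovl{F}$.
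Set
$$\vf=a_1\la 1,-b_1\ra\perp\ldots\perp a_n\la 1,-b_n\ra\,.$$
Assume that, for every point $x$ with a critical branch, all $b_i(x)$ are nonzero and the specialized form $\vf(x)$ is anisotropic over $K(x)$.
Then, for every torsion subform $\psi$ of $\vf$, there exists $I\subseteq\{1,\dots,n\}$ with
$$\dim(\psi)=2|I|\qquad\text{and}\qquad\sum_{i\in I}\lambda(\ovl{b}_i)=0\,.$$
\end{thm}
\begin{proof}
Take $I$ and $t$ as in Proposition~\ref{selection}, applied to $v'$.
We need to show that $\lambda(\ovl{t})=0$.

Write $\dv(t)=2D+E$, where $E$ is the sum of the points at which $t$ has odd order.
These points are nonreal, because $t$ is a sum of squares.
None of them has a critical branch.
Indeed, if $x$ has one, then $\vf(x)$ is anisotropic, so every nonzero value of $\vf$ has even order at $x$, and the same follows for $\det(\psi)$.

Hence $m(x,P)$ is divisible by $4$ whenever $x$ occurs in $E$ and $\Phi(P)\neq0$.
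For such $P$, Proposition~\ref{reduction} shows that $\frac12\ord_P(\ovl{t})$ is congruent modulo $2$ to the coefficient of $P$ in $\rho(D)$.
Therefore $\lambda(\ovl{t})=\Phi(\rho(D))=0$.
\end{proof}

\section{Double covers of a ruled surface}\label{S:covers}

To apply Theorem~\ref{criterion}, we need sums of squares on a curve that are local squares only at points of trivial parity.
We obtain them from the following known version of the Noether--Lefschetz theorem.
The passage to the ground field $\qq$ is due to Terasoma \cite{Ter85} and Andr\'e \cite{And96}.

\begin{thm}\label{NL}
Let $T$ be a smooth projective geometrically connected threefold over $\qq$.
Let $\mc{M}$ be a very ample line bundle on $T$ with $h^0(\omega_T\otimes\mc{M})>h^0(\omega_T)$.
Then every nonempty open cone in $H^0(T_\rr,\mc{M})$ contains a section defined over $\qq$ whose zero scheme $S$ is a smooth surface such that $\Pic(T_\Omega)\to\Pic(S_\Omega)$ is bijective for every algebraically closed field $\Omega\supseteq\qq$.
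\end{thm}
\begin{proof}
Let $S$ be a smooth member of $|\mc{M}|$.
By the Lefschetz hyperplane theorem, the restriction map is injective, bijective on $\Pic^0$, and has torsion-free cokernel.
So it is bijective as soon as the geometric Picard numbers of $S$ and $T$ agree.

Adjunction and Kodaira vanishing give
$$h^{2,0}(S)-h^{2,0}(T)=h^0(\omega_T\otimes\mc{M})-h^0(\omega_T)>0\,.$$
Under this condition, the Noether--Lefschetz theorem \cite[Sect.~3.3]{Voi03} states that the Picard numbers agree for the geometric generic member of $|\mc{M}|$.
In a smooth projective family over a $\qq$-variety, the rational points where the geometric Picard number exceeds its generic value form a thin set; see \cite[Th\'eor\`eme~5.2]{And96} or \cite[Sect.~8]{MP12}.
Finally, the integral points of a thin subset of an affine space have density zero \cite[Sect.~3.4]{Ser92}, whereas those of a nonempty open cone have positive lower density.
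\end{proof}

For the rest of this section and the next, we fix an integer $n\geq 2$ and set
$$h=-\prod_{j=1}^{2n}(X-j)\in\qq[X]\,.$$
Let $C^\circ$ be the smooth affine curve $Y^2=h(X)$ over $\qq$, and let $C$ be its smooth projective model.
The complement of $C^\circ$ in $C$ is one point, with residue field $\qq(\sqrt{-1})$.
Over any real closed field, the rational points of $C$ form $n$ disjoint ovals, the $j$th of which is given by $2j-1\leq X\leq 2j$.
For $1\leq j<n$, we set
$$P_j=(2j,0)\in C^\circ(\qq)\qquad\text{and}\qquad\theta_j=(X-2j)^2+Y^2\,.$$
The only real zero of $\theta_j$ on $C^\circ$ is $P_j$.
There $Y$ has order $1$ and $X-2j$ has order $2$.
Hence $\theta_j$ has order $2$ at $P_j$ and is a \emph{local square} there, by which we mean a square in the completion.

\begin{prop}\label{cover}
Let $J\subseteq\{1,\dots,n-1\}$ and $\theta=\prod_{j\in J}\theta_j$.
There exists a sum of squares $s$ in the polynomial ring $\qq[X,Y,W]$ such that the following hold for every real closed field $R_0$.
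\begin{enumerate}[$(i)$]
\item $s$ has no zero on $C^\circ(R_0)\times R_0$.
\item If $\theta s$ is a local square at a closed point of $C_{R_0(W)}$, then the class of that point lies in $2\Pic(C_{R_0(W)})$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $V=C\times\pp^1$ and $V^\circ=C^\circ\times\mathbb{A}^1$, with coordinate $W$ on the second factor.
The reduced divisor $H=V\smallsetminus V^\circ$ is ample.
Set $D=\sum_{j\in J}P_j\times\pp^1$.
Let $\pi:T\to V$ be the $\pp^1$-bundle with $\pi_*\mc{O}_T(1)=\mc{O}_V\oplus\mc{O}_V(-D)$, and set
$$\mc{M}=\bigl(\mc{O}_T(1)\otimes\pi^*\mc{O}_V(mH)\bigr)^{\otimes2}\,.$$
We have $h^0(\omega_T)=0$ and $\omega_T\otimes\mc{M}\simeq\pi^*\omega_V(2mH-D)$.
We take $m$ so large that Theorem~\ref{NL} applies to $\mc{M}$ and that $\mc{O}_V(mH)$ and $\mc{O}_V(mH-D)$ are globally generated.

A section of $\mc{M}$ is a binary form $aU_0^2+2bU_0U_1+cU_1^2$, where $a$, $b$ and $c$ are sections of $\mc{O}_V(2mH)$, $\mc{O}_V(2mH-D)$ and $\mc{O}_V(2mH-2D)$, respectively.
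A section of the square of a line bundle has a well-defined sign at each real point.
As $V(\rr)$ is compact, the conditions that $a>0$ and $c<0$ on $V(\rr)$ define an open cone.
It is nonempty by global generation.
Choose a section in this cone as in Theorem~\ref{NL}, with zero scheme $S$, and set $g=b^2-ac$.
The function field of $S$ is $\qq(V)(\sqrt{g})$.
As a section of $\mc{O}_V(2mH-D)^{\otimes 2}$, the element $g$ is positive on $V(\rr)$.
In particular, $S$ has real points.

It follows that $g/\theta$ is regular and positive at every point of $V^\circ(\rr)$.
Let $r'$ be the sum of the squares of a system of generators of its ideal of denominators in $\qq[V^\circ]$.
Then $g/\theta=r/r'$, where $r,r'\in\qq[V^\circ]$ are positive on $V^\circ(\rr)$.
By the Positivstellensatz \cite[Sect.~4.4]{BCR98}, there are sums of squares $\sigma,\sigma'$ in $\qq[V^\circ]$ with $\sigma rr'=1+\sigma'$.
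Lift $\sigma(1+\sigma')$ to a sum of squares $s\in\qq[X,Y,W]$.
Then $(i)$ holds, and $\theta s=g\,(r'\sigma)^2$ on $V$.

Both $T$ and $S$ have $R_0$-points, so their Picard groups over $R_0$ are the Galois invariants of those over $R_0(\sqrt{-1})$.
Hence $\Pic(T_{R_0})\to\Pic(S_{R_0})$ is bijective.
Consider a point as in $(ii)$, and let $\Gamma$ be its closure in $V_{R_0}$.
Since $g$ is a local square at $\Gamma$, some curve $\Gamma'$ on $S_{R_0}$ maps birationally onto $\Gamma$.
Its class is the restriction of some $\mc{N}\in\Pic(T_{R_0})$.
Thus the class of $\Gamma$ is $\pi_*(c_1(\mc{N})\cdot c_1(\mc{M}))$.
This lies in $2\Pic(V_{R_0})$, because $\mc{M}$ is a square.
Restricting to the generic fibre of $V_{R_0}\to\pp^1$, we obtain $(ii)$.
\end{proof}

\section{Torsion forms over function fields in two variables}\label{S:two}

In this section, $v$ is a real valuation on a field $k$, and $a_1,\dots,a_n\in k^\times$ have distinct values modulo $2vk$.
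We consider a polynomial $G\in\mc{O}_v[X,Y,Z]$ that is irreducible over $k$ and satisfies
$$G\equiv Z \bmod \mfm_v\,.$$
Let $F$ be the function field of the surface $G=0$ over $k$.
The choice $G=Z$ gives $F=k(X,Y)$.

For $1\leq j<n$, let $c$ be the one of the two elements $(a_ja_{j+1})^{\pm1}$ that has positive value, and set $c_j=c/(1+c^2)^2$.
Then $c_j\in a_ja_{j+1}k^{\times2}$ and $v(c_j)>0$, and we have $|c_j|<1$ at every ordering.
We set
$$\ve=c_1\cdots c_{n-1}\,,\qquad W=\frac{Y^2-h(X)}{\ve}\in F\,,\qquad f_j=\theta_j+c_j\,,$$
and further $f_0=f_n=\theta_0=\theta_n=1$.
For $1\leq i\leq n$, let $s_i$ be given by Proposition~\ref{cover} for $\theta=\theta_{i-1}\theta_i$.
We define $b_i=f_{i-1}f_i\,s_i(X,Y,W)\in F^\times$ and
\begin{equation}\label{form}
\vf=a_1\la 1,-b_1\ra\perp\ldots\perp a_n\la 1,-b_n\ra\,.
\end{equation}

\begin{prop}\label{torsion}
The form $\vf$ is defined over the subfield $\qq(a_1,\dots,a_n,X,Y)$ of $F$, and it is a torsion form over that field.
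\end{prop}
\begin{proof}
Consider an ordering of this subfield.
All $s_i$ are positive.
If all $f_j$ are positive, then each summand in \eqref{form} has signature $0$.
Assume that $f_j<0$.
Then $|X-2j|<1$, which determines $j$, so $b_j$ and $b_{j+1}$ are the only negative elements among $b_1,\dots,b_n$.
Furthermore $c_j<0$, so $a_j$ and $a_{j+1}$ have opposite signs.
Hence the signatures of the two corresponding summands cancel.
\end{proof}

We now set up the situation of Section~\ref{S:curves}.
Let $K=k(W)\subseteq F$.
From here on in this section, $v$ denotes the Gauss extension to $K$ with respect to $W$.
It has value group $vk$ and residue field $\kappa=kv(W)$.
Let
$$A=\mc{O}_v[X,Y,Z]/(G,\;Y^2-h(X)-\ve W)\,.$$
Then $A/\mfm_vA=\kappa[C^\circ]$, and $A\otimes K$ is a localization of $k[X,Y,Z]/(G)$.
The $2\times2$ minors of the Jacobian matrix of the two equations generate the unit ideal modulo $\mfm_v$.
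So the ideal they generate in $A$ contains some $\delta\in1+\mfm_vA$.
The ring $B=A[\delta^{-1}]$ is smooth over $\mc{O}_v$.
In particular it is flat, and hence it is a subring of $F$ with fraction field $F$.
We have $\ovl{B}=\kappa[C^\circ]$, and $\ovl{F}=\kappa(C)$ is real.

Let $R_0$ be a real closure of $kv$ and $R$ a real closure of $R_0(W)$.
Then $R$ is a real closure of $\kappa$.
For a point $P$ of $\ovl{B}$, let $\Phi_j(P)\in\ff_2$ be the parity of the number of points above $P$ on the $j$th oval of $C(R)$.
This defines a homomorphism $\Phi=(\Phi_1,\dots,\Phi_{n-1})$ from divisors to $\ff_2^{n-1}$.
The vectors $e_j=\Phi(P_j)$ form the standard basis.

\begin{prop}\label{parity}
The map $\Phi$ is a parity map.
If $\Phi(P)\neq0$, then none of $\ovl{b}_1,\dots,\ovl{b}_n$ is a local square at $P$.
\end{prop}
\begin{proof}
We have $\ovl{b}_i=\theta_{i-1}\theta_is_i$.
Suppose that this is a local square at $P$.
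By Proposition~\ref{cover}, the divisor defined by $P$ on $C_R$ then has its class in $2\Pic(C_R)$.
A rational function changes sign an even number of times along an oval.
Hence $\Phi(P)=0$.

Clearly $\Phi$ vanishes on nonreal points.
It remains to show that $\Phi_j(\rho(x))=0$ for every $j$ and every point $x$ of $B_K$.

By the Baer--Krull theorem, $K$ has a real closure $R'$ in which the convex hull $\mc{O}'$ of $\mc{O}_v$ is a valuation ring lying over $\mc{O}_v$ with residue field $R$.
This valuation extends uniquely to $R'(\sqrt{-1})$, and reduction commutes with conjugation.
Consider the geometric points of $x$, that is, the $K$-embeddings of $K(x)$ into $R'(\sqrt{-1})$.
Exactly $m(x,P)[\kappa(P):\kappa]$ of them are integral on $B$ and reduce to a point above $P$.
The decomposition group permutes the geometric points above $P$ transitively, so each of these is obtained $m(x,P)$ times.
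Thus $\Phi_j(\rho(x))$ is the parity of the number of geometric points of $x$ that reduce into the $j$th oval.
Pairing conjugates, we may count only the $R'$-rational ones.

Now $x$ is the generic point of an irreducible $k$-curve $\Delta$ on the surface $G=0$.
Let $\eta$ be the polynomial $\ve^{-1}(Y^2-h(X))$, and regard $W$ as a constant in $R'$.
The $R'$-points of $x$ are the points of $\Delta(R')$ where $\eta=W$.
Since $W$ is transcendental over $k$, the curve $\Delta$ is smooth and $\eta|_\Delta$ is unramified at these points.
Consider the closed semialgebraic subset $\Sigma$ of $\Delta(R')$ given by
$$2j-\tfrac32\leq X\leq 2j+\tfrac12\,,\qquad |Z|\leq 1\,,\qquad \eta\leq W\,.$$
The last condition reads $Y^2\leq h(X)+\ve W$.
So $\Sigma$ is bounded and its points have coordinates in $\mc{O}'$.
The inequalities for $X$ are strict on $\Sigma$, because $h$ takes negative rational values at the two end points and $\ve W$ is infinitesimal.
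The inequality for $Z$ is strict, because $G=0$ forces $Z$ to be infinitesimal.
The points of $\Sigma$ with $\eta=W$ are exactly the points that we have to count.

At each of these points, $\Sigma$ has one half-branch.
Near any other of its points, $\Sigma$ coincides with the real algebraic curve $\Delta(R')$, so it has an even number of half-branches there, by \cite[Theorem~9.5.7]{BCR98}.
A triangulation makes $\Sigma$ into a finite graph, and a finite graph has an even number of vertices of odd degree.
Hence $\Phi_j(\rho(x))=0$.
\end{proof}

\begin{prop}\label{anisotropic}
If $x$ has a critical branch, then all $b_i(x)$ are nonzero and $\vf(x)$ is anisotropic.
\end{prop}
\begin{proof}
Let $\nu$ be a critical branch of $x$ at $P$, and set $L=K(x)^\nu$.
By Proposition~\ref{critical}, the values of $a_1,\dots,a_n$ are distinct modulo $2\nu L$.
It therefore suffices to show that the $b_i(x)$ are nonzero and that $\vf(x)_L$ is a sum of forms $a_i\la1,-u_i\ra$, for $1\leq i\leq n$, where each $u_i$ is a unit whose residue is not a square.

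The point $P$ is real, so no $s_i$ vanishes at $P$.
Assume first that $P$ is none of $P_1,\dots,P_{n-1}$.
Then $\ovl{b}_i(P)$ is a nonzero sum of squares in $\kappa(P)$.
It is not a square in $\kappa(P)$, by Proposition~\ref{parity}, nor in $L\nu$, by Proposition~\ref{critical}.
We can take $u_i=b_i(x)$.

Assume now that $P=P_j$.
Set $b_i'=b_i/f_j$ for $i\in\{j,j+1\}$, and $b_i'=b_i$ otherwise.
Since $\ovl{f}_j=\theta_j$ is a local square at $P_j$, the same argument shows that each $u_i=b'_i(x)$ is a unit whose residue is not a square.

We determine the square class of $f_j(x)=\xi^2+y^2+c_j$, where $\xi=X(x)-2j$ and $y=Y(x)$.
Set $\mu=\min\{2\nu(y),v(c_j)\}$, which is positive.
As $2j$ is a simple root of $h$, the element $y^2-\ve W=h(X(x))$ is a unit multiple of $\xi$.
Since $v(\ve)\geq v(c_j)$, we get $\nu(\xi)\geq\mu$, whereby $\nu(\xi^2)>\mu$.
Moreover $2\nu(y)\neq v(c_j)$, because $v(c_j)\notin2\nu L$.
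Hence $f_j(x)$ is the product of $y^2$ or of $c_j$ with a unit of residue $1$, and so
$$f_j(x)\in L^{\times2}\cup a_ja_{j+1}L^{\times2}\,.$$
If $f_j(x)$ is a square, then we are done.
Otherwise, the summands of $\vf(x)_L$ with indices $j$ and $j+1$ add up to
$$\la a_j,-a_{j+1}u_j,\,a_{j+1},-a_ju_{j+1}\ra\simeq a_j\la1,-u_{j+1}\ra\perp a_{j+1}\la1,-u_j\ra\,,$$
and we are done after exchanging $u_j$ and $u_{j+1}$.
\end{proof}

\begin{thm}\label{surface}
The $2n$-dimensional torsion form $\vf$ is indecomposable over $F$.
\end{thm}
\begin{proof}
The function $s_i$ has no real zero on $C^\circ_\kappa$, and the only real zero of $\theta_j$ is a double zero at $P_j$.
Setting $e_0=e_n=0$, we obtain
$$\lambda(\ovl{b}_i)=e_{i-1}+e_i\qquad\text{for }1\leq i\leq n\,.$$
In particular, the sum of squares $\ovl{b}_i$ is not a square in $\ovl{F}$.
By Propositions~\ref{parity} and~\ref{anisotropic}, Theorem~\ref{criterion} applies.
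So any torsion subform of $\vf$ has dimension $2|I|$ for a set $I$ with $\sum_{i\in I}(e_{i-1}+e_i)=0$.
The coefficient of $e_j$ shows that $j\in I$ if and only if $j+1\in I$.
Hence $I$ is empty or equal to $\{1,\dots,n\}$.
\end{proof}

\section{Torsion forms over function fields in several variables}

The general case reduces to Theorem~\ref{surface} by rescaling coordinates at a smooth point.

\begin{thm}\label{main}
Let $F/K$ be a finitely generated extension of real fields of transcendence degree $d\geq2$, and let $v$ be a real valuation on $K$.
Assume that $v$ is trivial or that $F$ is the function field of a $K$-variety with a smooth $K$-point.
Then, for every integer $n$ with
$$1\leq n\leq 2^{d-2}\,[vK:2vK]\,,$$
there exists an indecomposable torsion form of dimension $2n$ over $F$.
\end{thm}
\begin{proof}
For $n=1$ we take $\la1,-1\ra$.
Let $n\geq2$.
Choose a model of $F/K$ and a smooth closed point on it with real residue field $L$.
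Such a point exists by the Artin--Lang theorem.
If $v$ is nontrivial, then we choose it with $L=K$.
Otherwise we endow $L$ with the trivial valuation.

Let $t_1,\dots,t_{d-2},X_0,Y_0\in F$ be local parameters at this point.
After base change to $L$ we obtain a smooth $L$-point with the same local parameters.
Let $F'\supseteq F$ be the function field of the component through it.
The local parameters define a map to $\mathbb{A}^d_L$ that is \'etale at this point.
By the local structure of \'etale maps, $F'$ is the function field of an irreducible hypersurface
$$G_0(t_1,\dots,t_{d-2},X_0,Y_0,Z_0)=0$$
over $L$, where $G_0(0)=0$ and $\frac{\partial G_0}{\partial Z_0}(0)\neq0$.
Taking the linear part of $G_0$ as the new last coordinate, we may assume that all monomials of $G_0-Z_0$ have degree at least $2$.

Extend $v$ to $k=L(t_1,\dots,t_{d-2})$, with residue field $Lv$ and value group $\mathbb{Z}^{d-2}\times vK$, in such a way that $vK<v(t_1)<\dots<v(t_{d-2})$.
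There exist $a_1,\dots,a_n\in K(t_1,\dots,t_{d-2})^\times$ with distinct values modulo $2vk$.
If $v$ is trivial on $K$, then $d\geq 3$, and we set $\tau=t_1$.
Otherwise we choose $\tau\in K^\times$ with $v(\tau\gamma)>0$ for all coefficients $\gamma$ of $G_0$, including $\gamma=1$.
In both cases
$$G=\tau^{-1}G_0(t_1,\dots,t_{d-2},\tau X,\tau Y,\tau Z)$$
lies in $\mc{O}_v[X,Y,Z]$, is congruent to $Z$ modulo $\mfm_v$, and is irreducible over $k$.

Hence Section~\ref{S:two} applies to $F'/k$, with $X=X_0/\tau$ and $Y=Y_0/\tau$.
Since $a_1,\dots,a_n,X,Y\in F$, the form \eqref{form} is a torsion form over $F$, by Proposition~\ref{torsion}.
It is indecomposable over $F'$ by Theorem~\ref{surface}, and hence also over $F$.
\end{proof}

\begin{cor}\label{classification}
Let $F/K$ be a finitely generated extension of real fields of transcendence degree $d$.
If every torsion form over $F$ is strongly balanced, then $d\leq2$.
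The converse holds when $K$ is real closed.
\end{cor}
\begin{proof}
For $d\geq3$, Theorem~\ref{main} gives $\beta(F)\geq4$.
If $K$ is real closed and $d\leq2$, then $\I^3F$ is torsion-free \cite[Cor.~35.29]{EKM08}, whereby $w(F)=2$, by \cite[Theorem~3.5]{Bec06}.
\end{proof}

We denote by $u(F)$ the supremum of the dimensions of anisotropic torsion forms over $F$.

\begin{cor}\label{order}
Let $K=R(\!(t_1)\!)\dots(\!(t_r)\!)$, where $R$ is real closed and $r\geq0$.
Let $F$ be the function field of a $K$-variety of dimension $d\geq2$ with a smooth $K$-point.
Then
$$2^{d+r-1}\leq\beta(F)\leq\max\{2,u(F)\}\leq2^{d+r+2}\,.$$
\end{cor}
\begin{proof}
The first inequality is Theorem~\ref{main}.
The second holds because an indecomposable torsion form of dimension greater than $2$ is anisotropic.
By \cite{Gre66} and the Tsen--Lang theorem, $F(\sqrt{-1})$ is a $C_{d+r}$-field.
The third inequality then follows from the bound $u(F)\leq4\,u(F(\sqrt{-1}))$ of Elman and Lam \cite{EL76}.
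\end{proof}

\begin{cor}\label{herpyth}
Let $K$ be hereditarily pythagorean with infinitely many square classes.
Then $\beta(K(X))=2$, whereas $K(X,Y)$ carries indecomposable torsion forms of every positive even dimension.
\end{cor}
\begin{proof}
The first statement is a case of \cite[Theorem~5.6]{AB26}.
By \cite[Prop.~3.5]{Bro76}, $K$ has a real henselian valuation $v$ such that $Kv$ has at most four square classes.
Then $vK/2vK$ is infinite, and Theorem~\ref{main} applies.
\end{proof}

The union of the fields $\rr(\!(t_1)\!)\dots(\!(t_r)\!)$ for $r\geq 0$ is such a field $K$.
A single Laurent variable already gives a positive answer to \cite[Questions~2.9 and~2.10]{AB26}.
We write $p(F)$ for the Pythagoras number of $F$.

\begin{ex}\label{laurent}
For $F=\rr(\!(t)\!)(X,Y)$, we have $w(F)\geq3$ and $p(F)\leq4$, and $\I^4F$ is torsion-free.
Indeed, $\beta(F)\geq4$ by Theorem~\ref{main}.
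As $F(\sqrt{-1})$ is a $C_3$-field, $\I^4F$ is torsion-free \cite[Sect.~35]{EKM08}.
Let $E$ be a nonreal finite extension of $\rr(\!(t)\!)(X)$.
Every extension of the $t$-adic valuation to $E$ has a nonreal residue field of transcendence degree at most $1$ over $\rr$, where $\la1,1,1\ra$ is isotropic by Witt's theorem.
By \cite[Theorem~4.1]{AB26}, $\la1,1,1\ra$ is isotropic over $E$.
Since this holds for all such $E$, we get $p(F)\leq4$; see \cite[Chap.~XI, Sect.~5]{Lam05}.
\end{ex}

We turn to the local-global principle for isotropy.
Auel and Suresh \cite{AS24} showed that it fails for forms of dimension $2^d$ over complex function fields in $d\geq 2$ variables.
Over real function fields, no lower bound on the dimension of the form restores it.
The second part of the next statement shows in addition that the principle of Mehmeti \cite{Meh19}, in the form of \cite[Theorem~4.1]{AB26}, does not extend to two variables.

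\begin{cor}\label{LGP}
Let $F$ be a real function field in three variables over $\rr$, and let $N\geq11$.
There exists an anisotropic $N$-dimensional form over $F$ that is isotropic over every real closure of $F$ and over $F^v$ for every nontrivial valuation $v$ on $F$.
The same holds for $F=\rr(\!(t)\!)(X,Y)$ and the valuations $v$ that extend the $t$-adic valuation.
\end{cor}
\begin{proof}
By Theorem~\ref{main} we have $w(F)\geq3$.
By \cite[Cor.~2.5]{AB26}, there is a torsion $2$-fold Pfister form $\pi$ over $F$ such that $\pi\perp m\times\la1\ra$ is anisotropic for all $m<p(F)$.
Since $\pi$ represents $1$ and sums of squares are sums of $p(F)$ squares, this then holds for all $m$.
Take $m=N-4\geq7$.
The resulting form is isotropic over every real closure.

Let $v$ be as in the statement.
If $v$ is nontrivial on $\rr$, then $\sqrt{-1}\in F^v$, because $\rr$ has no nontrivial henselian valuation, and the form is isotropic over $F^v$.
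Otherwise $Fv$ has transcendence degree at most $2$ over $\rr$.
If $Fv$ is nonreal, then $-1$ is a sum of four squares in $Fv$, and hence in $F^v$, and again the form is isotropic.
If $Fv$ is real, then $w(F^v)=w(Fv)=2$, by \cite[Prop.~2.6 and Prop.~3.3]{AB26}.
Moreover $p(F^v)\leq8$ by Pfister's bound, as $F^v(\sqrt{-1})$ is a $C_3$-field.
So $\pi\perp7\times\la1\ra$ is isotropic over $F^v$, by \cite[Cor.~2.5]{AB26}.
\end{proof}

The lower bound in Corollary~\ref{order} is attained for $d=2$ and $r=0$.

\begin{qu}
Is $\beta(\rr(X_1,\dots,X_d))=2^{d-1}$ for all $d\geq2$?
\end{qu}

\end{document}
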